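# Schemes as models for profinite homotopy types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be a set of primes and $S$ a scheme on which they are invertible. We determine the homotopy theory obtained from $S$-schemes by inverting the morphisms that induce an equivalence of pro-$\Sigma$ étale homotopy types. On objects of finite homotopical dimension, it is the $\infty$-category of pro-$\Sigma$ spaces over the étale homotopy type of $S$. Affine schemes already give the same answer. The main step is a theorem that lifts factorizations of maps of étale homotopy types to factorizations of morphisms of schemes.

## Introduction

### Schemes up to étale equivalence

A category with weak equivalences models a homotopy theory, namely its localization. Small categories, for instance, model spaces. Thomason [Th] refined this fact to a Quillen equivalence, and the search for such models is one of the themes of Grothendieck's *Pursuing Stacks* [Gr].

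Schemes have a natural class of weak equivalences, supplied by the étale homotopy type of Artin and Mazur [AM]. This paper asks which homotopy theory they model. An answer has to say which profinite spaces come from schemes, which maps between them come from zigzags of morphisms, and which homotopies and higher homotopies come from schemes as well.

The results we know in this direction concern particular objects or maps. Kucharczyk and Scholze [KS] realize the absolute Galois group of a field of characteristic zero containing all roots of unity as the fundamental group of a complex scheme. Jouanolou's device [Jo] replaces a quasi-projective scheme by an affine one, and Gorinov and Kosolapov [GK] build affine models of Noetherian schemes by iterated pushouts. Schmidt and Stix [SS] show that, for certain varieties over finitely generated fields, equivalences of étale homotopy types come from isomorphisms of schemes. There are also obstructions. Connected affine schemes of characteristic $p$ are aspherical, by a theorem of Achinger [Ac], and morphisms of complex varieties respect the weights of Hodge theory. To our knowledge, the localization itself has not been determined, even over $\mathbb C$.

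### The localization theorem

*Throughout, $\Sigma$ is a nonempty set of primes and all schemes are quasi-compact and quasi-separated. Except in Remark 6.4, the primes of $\Sigma$ are invertible on all schemes considered.*

Let $\mathcal P$ be the $\infty$-category of pro-$\Sigma$ spaces, and let $\Pi(X)\in\mathcal P$ be the pro-$\Sigma$ étale homotopy type of a scheme $X$. A morphism of schemes is an *étale equivalence* if $\Pi$ sends it to an equivalence. For $\Sigma=\{\ell\}$, this means that it induces an isomorphism on étale cohomology with coefficients in $\mathbb F_\ell$ [DAG, §3].

An object of $\mathcal P$ is *finite-dimensional* if all sufficiently connected maps onto it have a section. A scheme is *finite-dimensional* if its étale homotopy type is. This homotopical condition is the only meaning we give to the term. It holds for schemes of finite type over a field of finite cohomological dimension, and for schemes of finite type over $\mathbb Z[1/\ell]$ when $\Sigma=\{\ell\}$ with $\ell$ odd.

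We mark finite-dimensional objects by a superscript $f$, and write $L$ for the $\infty$-categorical localization at the étale equivalences.

**Theorem.** *For every scheme $S$, the étale homotopy type induces equivalences of $\infty$-categories*
$$L(\mathrm{Aff}^f_S)\xrightarrow{\ \sim\ }L(\mathrm{Sch}^f_S)\xrightarrow{\ \sim\ }\mathcal P^f_{/\Pi(S)} .$$
*If $S$ is affine, one may also restrict to cofiltered limits of smooth affine $S$-schemes.*

Thus the homotopy theory of finite-dimensional $S$-schemes depends only on $\Pi(S)$. Over $\mathbb C$, with $\Sigma$ the set of all primes, it is the homotopy theory of finite-dimensional profinite spaces. Over a $p$-adic field or a totally imaginary number field $k$, it is that of finite-dimensional profinite spaces over $B\mathrm{Gal}_k$.

Remark 6.4 shows that one cannot restrict to schemes of finite type, drop the invertibility of $\Sigma$, or drop the dimension hypothesis. The theorem has one notable limitation. When $2\in\Sigma$, varieties with real points can serve as the base $S$, but in general they are not objects of $\mathrm{Sch}^f_S$. We do not determine the localization for them.

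### The factorization theorem

The theorem rests on the following statement.

**Theorem.** *Let $A\to X$ be a morphism of schemes with $A$ affine. Let $\Pi(A)\to Y\to\Pi(X)$ be a factorization of the induced map, in which the first arrow has finite relative dimension. Then this factorization is induced by a factorization $A\to T\to X$ with $T$ affine.*

The proof uses two constructions that go in opposite directions. Gluing along closed subschemes, with the affine line as an interval, realizes finite homotopy colimits. Applied to a truncated hypercovering, it gives a scheme over $X$ whose homotopy type approximates a given fibration over $\Pi(X)$, up to any prescribed degree. The errors lie above the dimension of $Y$, so $Y$ still maps to the approximation. We then repeat the construction over the new scheme, and the errors disappear in a transfinite cofiltered limit.

Several ingredients are borrowed. Treating surjections of rings as fibrations, with polynomial path objects, goes back to Gersten [Ge]; see also Garkusha [Ga]. Excision for the étale homotopy type is due to Haine, Holzschuh and Wolf [HHW], following Bhatt and Mathew [BM]. The limit process is a dual form of Quillen's small object argument. The passage from factorizations to localizations is Cisinski's form [Ci] of Waldhausen's approximation theorem.

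### Organization of the paper

Section 1 sets up connectivity and dimension for profinite spaces. Section 2 isolates the limit process as an abstract lemma, and uses it to bound dimension by cohomological dimension. Section 3 states the results we quote. Section 4 constructs the affine approximations. Section 5 proves the factorization theorem and deduces that maps of étale homotopy types over a field come from correspondences. Section 6 proves the localization theorem and discusses its hypotheses.

## 1. Preliminaries on profinite spaces: connectivity and dimension

**1.1.** We use the language of $\infty$-categories [HTT]. In particular, commutative squares and their diagonal fillers include the relevant homotopies. Localizations of large categories are formed in a larger universe.

A *$\Sigma$-group* is a finite group whose order is a product of primes of $\Sigma$. Let $\mathcal F$ be the $\infty$-category of spaces that have finitely many components and finitely many nonzero homotopy groups, all of which are $\Sigma$-groups. It is closed under finite limits. It contains the total space of any fibration whose base and fibres it contains. Each of its objects has a CW model with finite skeleta.

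Put $\mathcal P=\mathrm{Pro}(\mathcal F)$, the opposite of the $\infty$-category of left exact functors from $\mathcal F$ to spaces. It has all small limits and colimits. The functors $\mathrm{Map}(-,K)$, for $K\in\mathcal F$, jointly detect equivalences and turn cofiltered limits into filtered colimits. The arrow category of $\mathcal P$ is the pro-category of the arrow category of $\mathcal F$ [HTT, 5.3.5.15].

**1.2.** Let $n\ge 0$. A map of spaces is *$n$-connective* if its homotopy fibres are $(n-1)$-connected, and *$(n-1)$-truncated* if they are $(n-1)$-truncated. These two classes form a factorization system, which restricts to $\mathcal F$.

A map in $\mathcal P$ is called *$n$-connective* if it is left orthogonal to every $(n-1)$-truncated map of $\mathcal F$.

**Lemma 1.3.**

(a) *The $n$-connective maps of $\mathcal P$ are stable under cofiltered limits, and each of them is a cofiltered limit of $n$-connective maps of $\mathcal F$.*

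(b) *They are stable under base change.*

(c) *If $P\to Q$ is $(n+1)$-connective, then $P\to P\times_QP$ is $n$-connective.*

*Proof.* (a) Stability holds because filtered colimits of spaces commute with pullbacks. Let $f:P\to Q$ be $n$-connective, and write it as a cofiltered limit of maps $P_\alpha\to Q_\alpha$ of $\mathcal F$. Factor these functorially as $P_\alpha\to C_\alpha\to Q_\alpha$, an $n$-connective map followed by an $(n-1)$-truncated one. In the limit we get $P\to C\to Q$.

Both $f$ and $P\to C$ are $n$-connective, so $C\to Q$ is too. But $C\to Q$ is a limit of $(n-1)$-truncated maps of $\mathcal F$, so it is right orthogonal to all $n$-connective maps. Being orthogonal to itself, it is an equivalence.

(b) By (a), it suffices to treat the base change of an $n$-connective map $K'\to K$ of $\mathcal F$ along a map $Q\to K$. Write $Q$ as a cofiltered limit of objects of $\mathcal F$ over $K$, and apply (a) again.

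(c) This holds in $\mathcal F$, hence in $\mathcal P$ by (a). ∎

**1.4.** A map $i:Z\to Y$ of $\mathcal P$ has *dimension $\le n$* if every commutative square from $i$ to an $n$-connective map has a diagonal filler. Such maps are stable under composition and cobase change.

An object $Y$ has *dimension $\le n$* if $\varnothing\to Y$ does. By Lemma 1.3(b), this means that every $n$-connective map with target $Y$ has a section. We write $\mathcal P^f$ for the full subcategory of finite-dimensional objects.

**Lemma 1.5.** *A map between objects of dimension $\le n$ has dimension $\le n+1$. The subcategory $\mathcal P^f$ is closed under finite colimits.*

*Proof.* Let $i:Z\to Y$ be such a map. Consider a square from $i$ to an $(n+1)$-connective map $P\to Q$, given by $a:Z\to P$ and $b:Y\to Q$. Lift $b$ to $l:Y\to P$. Then $a$ and $li$ define a map $Z\to P\times_QP$, which lifts along the diagonal by Lemma 1.3(c). This lift is a homotopy between $a$ and $li$ over $Q$, so $l$ is a filler.

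If $Z,Y_1,Y_2$ have dimension $\le n$, then $Y_1\to Y_1\amalg_ZY_2$ has dimension $\le n+1$, and hence so does its target. Finally, $\varnothing$ is finite-dimensional. ∎

## 2. An abstract realization lemma

**2.1.** Let $Y\in\mathcal P$. Let $\mathcal C$ be an $\infty$-category with cofiltered limits, and let $\Phi:\mathcal C\to\mathcal P_{Y/}$ be a functor preserving them. A *problem* for an object $c$ is a commutative square
$$\begin{array}{ccc}Y&\longrightarrow&K'\\ \downarrow&&\downarrow{\scriptstyle q}\\ \Phi(c)&\longrightarrow&K\end{array}$$
with $q$ in $\mathcal F$. A morphism $c'\to c$ turns it into a problem for $c'$. We say that the morphism *solves* the problem if the new square has a diagonal filler. In that case, any composite $c''\to c'\to c$ solves it too.

**Lemma 2.2.** *Suppose that $\mathcal C$ is nonempty and that every problem, for every object, is solved by some morphism. Then there is an object $c$ such that $Y\to\Phi(c)$ is an equivalence.*

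*Proof.* The problems for a given object $b$ form a set, up to equivalence. Well-order this set and build a tower over $b$ by transfinite recursion. At a successor step, solve the image of the next problem. At a limit step, take the limit. This yields a morphism $b^+\to b$ that solves all problems for $b$.

Choose any $c_0$, put $c_{m+1}=c_m^+$, and let $c=\lim_m c_m$. For a fixed $q$, the space of problems for $c$ is
$$\mathrm{Map}(Y,K')\times_{\mathrm{Map}(Y,K)}\mathrm{Map}(\Phi(c),K).$$
It is the colimit of the corresponding spaces for the $c_m$. So every problem for $c$ comes from some $c_m$, and therefore has a filler.

Apply this to the diagonals $K\to K^{S^{j-1}}$ for $j\ge0$, where $S^{-1}=\varnothing$. We find that $\mathrm{Map}(\Phi(c),K)\to\mathrm{Map}(Y,K)$ has the right lifting property with respect to all the maps $S^{j-1}\to *$. It is thus an equivalence for every $K\in\mathcal F$. ∎

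**2.3.** An object $Y=\lim Y_\beta$ of $\mathcal P$, with $Y_\beta\in\mathcal F$, is *connected* if $F\to\mathrm{Map}(Y,F)$ is a bijection for every finite set $F$. A *local system* on $Y$ is a local system $M$ of abelian $\Sigma$-groups on some $Y_\beta$. We put $H^j(Y;M)=\operatorname{colim}_{\gamma\to\beta}H^j(Y_\gamma;M)$.

The following criterion is an analogue of the projectivity of profinite groups of cohomological dimension one [Se, Chapter I].

**Proposition 2.4.** *Let $d\ge2$, and let $Y\in\mathcal P$ be connected. Suppose that $H^j(Y;M)=0$ for all $j>d$ and all local systems $M$. Then $Y$ has dimension $\le d$.*

*Proof.* Let $f:P\to Y$ be $d$-connective. Let $\mathcal C$ be the $\infty$-category of factorizations $P\xrightarrow{g}Z\to Y$ of $f$, with $g$ $d$-connective, equipped with a section $s$ of $Z\to Y$. It contains $Z=Y$, and it has cofiltered limits by Lemma 1.3(a). We apply Lemma 2.2 to the functor $\mathcal C\to\mathcal P_{P/}$ that retains $g$. An object for which $g$ is an equivalence gives a section of $f$, so it remains to solve problems.

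Fix an object of $\mathcal C$, and write $g$ as a cofiltered limit of $d$-connective maps $g_\alpha:P_\alpha\to Z_\alpha$ of $\mathcal F$. Since $f$ and $g$ are $1$-connective, $Z$ is connected. Replace $Z_\alpha$ by the component to which $Z$ maps, and $P_\alpha$ by its preimage. This does not change the limit, so we may assume that all $Z_\alpha$ are connected.

Any problem for $g$ factors through some $g_{\alpha_0}$. We may therefore assume that $q:K'\to K$ is $g_{\alpha_0}$, and consider only indices over $\alpha_0$. Factor functorially
$$P_\alpha\longrightarrow C_\alpha\longrightarrow Z_\alpha\times_KK'$$
into a $d$-connective map followed by a $(d-1)$-truncated one. Let $F_\alpha\to G_\alpha\to F$ be the fibres of these three spaces over a point of $Z_\alpha$. Then $G_\alpha$ is $(d-1)$-connected, and
$$\pi_dG_\alpha=\operatorname{im}(\pi_dF_\alpha\to\pi_dF),\qquad \pi_jG_\alpha=\pi_jF\quad(j>d).$$

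The order of $\pi_dG_\alpha$ does not depend on the point, because $Z_\alpha$ is connected. It does not increase when $\alpha$ is refined. Choose an index $\alpha_1$ at which it is minimal. For $\alpha\to\alpha_1$, the map $C_\alpha\to Z_\alpha\times_{Z_{\alpha_1}}C_{\alpha_1}$ is then an equivalence on fibres, hence an equivalence. Put
$$Z'=\lim C_\alpha\simeq Z\times_{Z_{\alpha_1}}C_{\alpha_1}.$$
The map $P\to Z'$ is $d$-connective, and the map $Z'\to K'$ fills the problem.

It remains to lift $s$ to $Z'$, that is, to lift $Y\to Z_{\alpha_1}$ to $C_{\alpha_1}$. The Moore–Postnikov tower of $C_{\alpha_1}\to Z_{\alpha_1}$ is finite, and its layers have fibres $K(M,j)$ with $j\ge d$. A map from $Y$ to one stage is defined on some $Y_\beta$. The obstruction to lifting it to the next stage lies in $H^{j+1}(Y_\beta;M)$, and by hypothesis it vanishes on some $Y_\gamma$. After finitely many steps we obtain the lift. ∎

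## 3. Reminders on étale homotopy types and localizations

**3.1.** For a scheme $X$ and $K\in\mathcal F$, let $\Gamma(X;K)$ be the space of global sections of the constant étale sheaf with value $K$. This is a left exact functor of $K$, so it defines an object $\Pi(X)\in\mathcal P$ with
$$\mathrm{Map}(\Pi(X),K)=\Gamma(X;K).$$
It is the $\Sigma$-completion of the étale homotopy type; see [Ho, §5] and [HHW, §1]. Taking twisted Eilenberg–MacLane spaces for $K$ shows that $H^j(\Pi(X);M)=H^j_{\text{ét}}(X;M)$ for every local system $M$ on $\Pi(X)$.

**Theorem 3.2.**

(a) *The functor $\Pi$ preserves cofiltered limits of affine schemes.*

(b) *Let $Z\to T$ be a closed immersion and $Z\to T'$ any morphism, all three schemes being affine. Then $\mathrm{Spec}\big(\mathcal O(T)\times_{\mathcal O(Z)}\mathcal O(T')\big)$ is a pushout in the category of schemes, and $\Pi$ preserves this pushout.*

(c) *The projection $\mathbb A^1_X\to X$ is an étale equivalence.*

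(d) *For a henselian pair $(R,I)$, the morphism $\mathrm{Spec}(R/I)\to\mathrm{Spec}(R)$ is an étale equivalence.*

*Proof.* Part (a) is the continuity of sections of truncated étale sheaves; see [HHW, §3], and [SGA4, VII.5] for the abelian case. For the pushout in (b), see [Fe] or [St, Tag 0ET0]. Its preservation is Milnor excision [HHW, Introduction and §3], followed by $\Sigma$-completion, which is a left adjoint.

For (c), passing to stalks reduces us to strictly henselian $X$. Induction on the Postnikov tower of $K$ then reduces the claim to the acyclicity and $1$-asphericity of the affine line for invertible primes [SGA4, XV.2.2]. Part (d) is the nonabelian form of the theorem of Gabber and Huber [HHW, §2]. ∎

**3.3.** By Proposition 2.4 and Lemma 1.5, a scheme is finite-dimensional if it has finitely many connected components and its étale $\ell$-cohomological dimension is bounded for $\ell\in\Sigma$. The bounds of [SGA4, X] give the examples listed in the introduction.

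**3.4.** A *category of cofibrant objects* is a category $\mathcal A$ with an initial object, equipped with weak equivalences and cofibrations. Both classes contain the isomorphisms and are closed under composition, and the following axioms hold.

- Weak equivalences satisfy two out of three, and all maps $\varnothing\to T$ are cofibrations.
- Pushouts along cofibrations exist. Cofibrations, and cofibrations that are weak equivalences, are stable under cobase change.
- Every morphism is a cofibration followed by a weak equivalence.

Let $\mathcal D$ be an $\infty$-category with finite colimits. A functor $\mathcal A\to\mathcal D$ is *right exact* if it inverts weak equivalences and preserves the initial object and pushouts along cofibrations.

**Theorem 3.5 (Brown, Cisinski).** *Let $\mathcal A$ be a category of cofibrant objects and $F:\mathcal A\to\mathcal D$ a right exact functor.*

(a) *The localization $L\mathcal A$ has finite colimits, and the induced functor $L\mathcal A\to\mathcal D$ preserves them.*

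(b) *Every morphism $T_0\to T_1$ in the homotopy category of $\mathcal A$ has the form $w^{-1}u$, with $u:T_0\to T$ a morphism and $w:T_1\to T$ a weak equivalence.*

(c) *Suppose that $F$ inverts only weak equivalences. Suppose also that every map $F(T)\to Y$ of $\mathcal D$ is equivalent, under $F(T)$, to the image of a morphism $T\to T'$. Then $L\mathcal A\to\mathcal D$ is an equivalence.*

*Proof.* These are the duals of [Ci, 7.5.6 and 7.5.11], [Br, Theorem 1] and [Ci, 7.6.15], respectively. ∎

## 4. Affine approximations

*In this section, $X$ is a scheme, and $\mathrm{Aff}_X$ denotes the category of affine schemes equipped with a morphism to $X$.*

**Proposition 4.1.** *With the étale equivalences as weak equivalences and the closed immersions as cofibrations, $\mathrm{Aff}_X$ is a category of cofibrant objects. The functor $\Pi:\mathrm{Aff}_X\to\mathcal P_{/\Pi(X)}$ is right exact. The same holds for $\Pi:\mathrm{Aff}^f_X\to\mathcal P^f_{/\Pi(X)}$.*

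*Proof.* The pushouts of Theorem 3.2(b) are pushouts of schemes, so they map to $X$. Surjections of rings are stable under pullback, and $\Pi$ preserves these pushouts. This gives right exactness and all the axioms except factorization.

Given $u:T\to T'$, let $C=\mathbb A^1_T\amalg_TT'$, glued along the zero section. Thus
$$\mathcal O(C)=\{(h,b)\in\mathcal O(T)[t]\times\mathcal O(T')\ :\ h(0)=u^*b\}.$$
By Theorem 3.2(b) and (c), $T'\to C$ is an étale equivalence. Hence so is its natural retraction $C\to T'$. The section $t=1$ gives a morphism $T\to C$. It is a closed immersion, since $(at,0)$ maps to $a$. The composite $T\to C\to T'$ is $u$.

By Lemma 1.5, these constructions preserve finite-dimensional objects. ∎

**4.2.** Let $A\in\mathrm{Aff}_X$. Choose an infinite cardinal $\kappa$ such that $X$ and $A$ have finite open covers by spectra of rings of cardinality at most $\kappa$. The $X$-schemes with this property form an essentially small category $\mathcal V$ with finite limits. Let $\mathcal X$ be the $\infty$-topos of sheaves on $\mathcal V$ for the étale topology. We identify schemes in $\mathcal V$ with the sheaves they represent, so that $X$ is the final object.

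Write $\underline K$ for the constant sheaf with value $K\in\mathcal F$. Restriction to the small étale site of $V\in\mathcal V$ commutes with sheafification, so $\mathrm{Map}(V,\underline K)=\Gamma(V;K)$. The formula
$$\mathrm{Map}(\Pi(\mathcal G),K)=\mathrm{Map}(\mathcal G,\underline K)$$
therefore extends $\Pi$ to a functor $\mathcal X\to\mathcal P$, which preserves colimits. It also preserves $n$-connective maps, because $K\mapsto\underline K$ preserves $(n-1)$-truncated maps.

**Lemma 4.3.** *Let $K'\to K$ be a map of $\mathcal F$. Let $V\to\underline K$ be a map of $\mathcal X$ with $V\in\mathcal V$, and put $\mathcal E=V\times_{\underline K}\underline{K'}$.*

(a) *The natural map $\Pi(\mathcal E)\to\Pi(V)\times_KK'$ is an equivalence.*

(b) *There is an effective epimorphism $U\to\mathcal E$ with $U\in\mathcal V$ affine.*

*Proof.* (a) We prove this for an arbitrary object $V$ of $\mathcal X$ over $\underline K$. Let $N\in\mathcal F$, and let $K''\to K$ be the fibration with fibre $\mathrm{Map}(K'_x,N)$ over $x$. Then $K''\in\mathcal F$. The evaluation map $K''\times_KK'\to N$ induces
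$$\mathrm{Map}_{/K}(\Pi(V),K'')\longrightarrow\mathrm{Map}(\Pi(V)\times_KK',N)\longrightarrow\mathrm{Map}(\Pi(\mathcal E),N).$$
The first arrow is an equivalence. This holds by the definition of $K''$ if $\Pi(V)$ is replaced by an object of $\mathcal F$, and it passes to cofiltered limits. It thus suffices to treat the composite, which is
$$\mathrm{Map}_{/\underline K}(V,\underline{K''})\longrightarrow\mathrm{Map}(V\times_{\underline K}\underline{K'},\underline N).$$

Both sides send colimits in $V$ to limits. Since $\underline K$ is the colimit of its points and colimits in $\mathcal X$ are universal, we may assume that $V\to\underline K$ factors through a point $x$. With $F=K'_x$, the map becomes
$$\mathrm{Map}\big(V,\underline{\mathrm{Map}(F,N)}\big)\longrightarrow\mathrm{Map}\big(F,\mathrm{Map}(V,\underline N)\big).$$
As $N$ and $\underline N$ are truncated, we may replace $F$ by a finite skeleton of large dimension. The map is then an equivalence, because the constant sheaf functor is left exact.

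(b) Étale locally on $V$, the map to $\underline K$ factors through a point of $K$. By quasi-compactness, there is a finite affine étale cover $(V_i)$ with $V_i\times_V\mathcal E\simeq V_i\times\underline{F_i}$, where $F_i\in\mathcal F$. Choose a point in each component of each $F_i$, and take $U=\coprod_iV_i\times\pi_0(F_i)$. ∎

**Proposition 4.4.** *Let $K'\to K$ be a map of $\mathcal F$, let $\Pi(X)\to K$ be a map of $\mathcal P$, and put $E=\Pi(X)\times_KK'$. Let $A\in\mathrm{Aff}_X$, and let $\sigma:\Pi(A)\to E$ be a map over $\Pi(X)$. For every $n\ge0$, there are a factorization $A\to T\to X$ with $T$ affine and an $n$-connective map*
$$\Pi(T)\longrightarrow E$$
*under $\Pi(A)$ and over $\Pi(X)$.*

*Proof.* Put $\mathcal E=X\times_{\underline K}\underline{K'}$. By Lemma 4.3(a), $\Pi(\mathcal E)\simeq E$. The map $\sigma$ is a lift of $\Pi(A)\to K$ to $K'$, so it is induced by a morphism $A\to\mathcal E$ of $\mathcal X$.

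We first construct a semisimplicial hypercovering $U_\bullet$ of $\mathcal E$ by affine schemes of $\mathcal V$. This is a semisimplicial object of $\mathcal X_{/\mathcal E}$ in which each map $U_m\to M_m$ to the matching object is an effective epimorphism. Take $U_0=A\amalg U$, with $U$ as in Lemma 4.3(b).

Suppose that $U_\bullet$ has been constructed in degrees $<m$, where $m\ge1$. Let $V_m$ be its matching object computed in $\mathcal X$. It is a finite limit of objects of $\mathcal V$, so it lies in $\mathcal V$. The poset of proper faces of the $m$-simplex has the homotopy type of $S^{m-1}$. Hence the matching object computed in $\mathcal X_{/\mathcal E}$ is
$$M_m=V_m\times_{\mathcal E^{S^{m-1}}}\mathcal E .$$
The diagonal $\mathcal E\to\mathcal E^{S^{m-1}}$ is a base change of the map of constant sheaves associated with
$$K'\longrightarrow K\times_{K^{S^{m-1}}}(K')^{S^{m-1}},$$
which is a map of $\mathcal F$. So Lemma 4.3(b) applies to $M_m$, and provides $U_m\to M_m$.

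Let $\mathcal G\in\mathcal X$ be the colimit of the restriction of $U_\bullet$ to degrees $\le n$. For a semisimplicial hypercovering in an $\infty$-topos, the map $\mathcal G\to\mathcal E$ is $n$-connective [SAG, §A.5.3]. By 4.2, so is $\Pi(\mathcal G)\to E$.

This restriction of $U_\bullet$ consists of representable sheaves. It is therefore a diagram in $\mathrm{Aff}_X$, indexed by a category with finite nerve. By Proposition 4.1 and Theorem 3.5(a), it has a colimit $T_1$ in $L(\mathrm{Aff}_X)$, and
$$\Pi(T_1)\simeq\operatorname*{colim}_{m\le n}\Pi(U_m)\simeq\Pi(\mathcal G)$$
under $\Pi(U_0)$ and over $\Pi(X)$.

By Theorem 3.5(b), the composite $A\to U_0\to T_1$ in the homotopy category is $w^{-1}u$, where $u:A\to T$ and $w:T_1\to T$ are morphisms of $\mathrm{Aff}_X$ and $w$ is an étale equivalence. The map
$$\Pi(T)\simeq\Pi(T_1)\simeq\Pi(\mathcal G)\longrightarrow E$$
is $n$-connective, and its composite with $\Pi(u)$ is homotopic to $\sigma$ over $\Pi(X)$. ∎

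## 5. A factorization theorem

**Theorem 5.1.** *Let $A\to X$ be a morphism of schemes with $A$ affine. Let*
$$\Pi(A)\xrightarrow{\ i\ }Y\longrightarrow\Pi(X)$$
*be a factorization of the induced map, with $i$ of finite dimension. Then there are a factorization $A\to T\to X$ with $T$ affine and an equivalence $Y\simeq\Pi(T)$ under $\Pi(A)$ and over $\Pi(X)$.*

*Proof.* Choose $n$ such that $i$ has dimension $\le n$. Let $\mathcal C$ be the $\infty$-category of pairs $(T,t)$. Here $A\to T\to X$ is a factorization with $T$ affine, and $t:Y\to\Pi(T)$ is a map under $\Pi(A)$ and over $\Pi(X)$. By Theorem 3.2(a), $\mathcal C$ has cofiltered limits, and the functor $\mathcal C\to\mathcal P_{Y/}$ that retains $t$ preserves them. We check the hypotheses of Lemma 2.2.

Proposition 4.4, with $K'=K=*$, gives a factorization $A\to T\to X$ for which $\Pi(T)\to\Pi(X)$ is $n$-connective. Since $i$ has dimension $\le n$, the map $Y\to\Pi(X)$ lifts to $\Pi(T)$ under $\Pi(A)$. So $\mathcal C$ is nonempty.

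Now consider a problem for $(T,t)$. It consists of a map $K'\to K$ of $\mathcal F$, a map $\Pi(T)\to K$, and a lift
$$e:Y\longrightarrow E=\Pi(T)\times_KK'$$
of $t$. Apply Proposition 4.4 to the base $T$ and to $\sigma=ei$. We obtain a factorization $A\to T'\to T$ with $T'$ affine, and a commutative square over $\Pi(T)$
$$\begin{array}{ccc}\Pi(A)&\longrightarrow&\Pi(T')\\ {\scriptstyle i}\downarrow&&\downarrow{\scriptstyle p}\\ Y&\xrightarrow{\ e\ }&E\end{array}$$
in which $p$ is $n$-connective. Choose a diagonal filler $t':Y\to\Pi(T')$. Then $(T',t')\to(T,t)$ is a morphism of $\mathcal C$. It solves the problem, with filler $\Pi(T')\xrightarrow{p}E\to K'$.

By Lemma 2.2, there is a pair $(T,t)$ with $t$ an equivalence. ∎

**5.2.** Suppose that $X=\mathrm{Spec}(R)$. Call an affine $X$-scheme *pro-smooth* if it is a cofiltered limit of smooth affine $X$-schemes.

For $T=\mathrm{Spec}(B)$ over $X$, let $T^h$ be the spectrum of the henselization of the polynomial ring $R[x_b:b\in B]$ along the kernel of its surjection onto $B$. This construction is functorial in $T$, and $T^h$ is pro-smooth over $X$. By Theorem 3.2(d), the natural morphism $T\to T^h$ is an étale equivalence. So, when $X$ is affine, the scheme $T$ of Theorem 5.1 can be chosen pro-smooth over $X$.

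**Corollary 5.3.** *Let $k$ be a field of characteristic zero, and let $\Sigma$ be the set of all primes. Let $X$ and $X'$ be $k$-schemes, with $X$ finite-dimensional. Every map $\varphi:\Pi(X)\to\Pi(X')$ over $B\mathrm{Gal}_k$ is of the form $\Pi(g)\,\Pi(w)^{-1}$ for a correspondence of $k$-schemes*
$$X\xleftarrow{\ w\ }T\xrightarrow{\ g\ }X',$$
*in which $T$ is affine and $w$ is an étale equivalence.*

*Proof.* The relative Künneth formula [HHW, §4] gives
$$\Pi(X\times_kX')\simeq\Pi(X)\times_{B\mathrm{Gal}_k}\Pi(X').$$
Apply Theorem 5.1, with $A=\varnothing$, to the graph $\Pi(X)\to\Pi(X\times_kX')$ of $\varphi$. ∎

In particular, suppose that $k$ has finite cohomological dimension. Then every section of $\Pi(X')\to B\mathrm{Gal}_k$ is induced by a point of $X'$ with values in a $k$-algebra that has the étale homotopy type of $k$.

## 6. The localization theorem

*In this section, $S$ is a scheme.*

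**Theorem 6.1.** *The functor $\Pi$ induces an equivalence $L(\mathrm{Aff}^f_S)\simeq\mathcal P^f_{/\Pi(S)}$.*

*Proof.* By Proposition 4.1, we may apply Theorem 3.5(c) to $\Pi:\mathrm{Aff}^f_S\to\mathcal P^f_{/\Pi(S)}$. By definition, $\Pi$ inverts only étale equivalences.

Let $T\in\mathrm{Aff}^f_S$, and let $\Pi(T)\to Y$ be a map of $\mathcal P^f_{/\Pi(S)}$. It has finite dimension by Lemma 1.5. Theorem 5.1 gives a factorization $T\to T'\to S$, with $T'$ affine and $\Pi(T')\simeq Y$ under $\Pi(T)$ and over $\Pi(S)$. In particular, $T'$ is finite-dimensional. This is the remaining hypothesis of Theorem 3.5(c). ∎

**Theorem 6.2.** *The inclusion $j:\mathrm{Aff}^f_S\to\mathrm{Sch}^f_S$ induces an equivalence of localizations. Hence $L(\mathrm{Sch}^f_S)\simeq\mathcal P^f_{/\Pi(S)}$.*

*Proof.* Let $\mathcal D$ be an $\infty$-category, and let $F:\mathrm{Sch}^f_S\to\mathcal D$ be a functor that inverts étale equivalences. We claim that $F$ is a pointwise left Kan extension of $Fj$.

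For $X\in\mathrm{Sch}^f_S$, the comma category $j/X$ is $\mathrm{Aff}^f_X$. By Theorem 6.1 over the base $X$, the functor
$$\mathrm{Aff}^f_X\longrightarrow\mathcal P^f_{/\Pi(X)}$$
is a localization. It is therefore final [Ci, 7.1.10], and the restriction of $F$ to $\mathrm{Aff}^f_X$ factors through it. Its target has a terminal object, because $X$ is finite-dimensional. This object is the image of an étale equivalence $T\to X$ with $T$ affine.

So the colimit of $F$ over $j/X$ exists and is $F(T)$. Its comparison map to $F(X)$ is the equivalence $F(T)\to F(X)$. This proves the claim.

It follows that the restriction functor
$$\mathrm{Fun}(L(\mathrm{Sch}^f_S),\mathcal D)\longrightarrow\mathrm{Fun}(L(\mathrm{Aff}^f_S),\mathcal D)$$
is fully faithful. It is also essentially surjective, because the composite
$$L(\mathrm{Aff}^f_S)\to L(\mathrm{Sch}^f_S)\to\mathcal P^f_{/\Pi(S)}$$
is an equivalence. Since $\mathcal D$ is arbitrary, the theorem follows. ∎

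**Corollary 6.3.** *If $S$ is affine, the localization of the category of finite-dimensional pro-smooth affine $S$-schemes is also equivalent to $\mathcal P^f_{/\Pi(S)}$.*

*Proof.* The functor $T\mapsto T^h$ of 5.2 preserves étale equivalences. The natural étale equivalences $T\to T^h$ show that, after localization, it is inverse to the inclusion into $\mathrm{Aff}^f_S$. ∎

**Remark 6.4.** None of the following three features of Theorem 6.1 can be removed.

(a) *Schemes not of finite type.* Over $\mathbb C$, the multiplicative group and the affine nodal cubic both have the étale homotopy type of a circle. An étale equivalence between schemes of finite type induces an isomorphism on rational cohomology, and hence an isomorphism of mixed Hodge structures [De]. The first cohomology group has weight $2$ for the first curve and weight $0$ for the second. So no zigzag of étale equivalences between schemes of finite type connects them.

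(b) *Invertibility of $\Sigma$.* Let $p\in\Sigma$ and $S=\mathrm{Spec}(\overline{\mathbb F}_p)$. The Artin–Schreier sequence gives $H^2_{\text{ét}}(T;\mathbb F_p)=0$ for every affine $S$-scheme $T$. So the completed $2$-sphere, which is finite-dimensional, is not the homotopy type of such a scheme.

(c) *The dimension hypothesis.* Let $\ell\in\Sigma$ be odd. Every scheme $X$ is a cofiltered limit, with affine transition maps, of schemes of finite type over $\mathbb Z$ [St, Tag 01ZA]. These have finite $\ell$-cohomological dimension [SGA4, X.6.2]. Hence every class of positive degree in $H^*_{\text{ét}}(X;\mathbb F_\ell)$ is nilpotent, and $B\mathbb Z/\ell$ is not the étale homotopy type of any scheme.
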